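\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newlist{longlist}{enumerate}{1}
\setlist[longlist]{label=(\roman*), leftmargin=*, itemsep=2pt, topsep=0pt}

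\begin{document}

\title[Return probability on Bienaym\'e--Galton--Watson trees: a short proof]
{A short proof of the annealed bound for the return probability on
Bienaym\'e--Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heydenreich, M\"uller and Terveer proved that the annealed transition
probabilities of the simple random walk on a supercritical
Bienaym\'e--Galton--Watson tree are at most $\exp(-ct^{1/3})$ at time $t$.
We give a short, elementary and self-contained proof. A single recursion along
the tree produces a function which the walk increases on average, except at
exponentially rare vertices. No isoperimetric inequality, spectral theory or
decomposition of the conditioned tree is used.

The argument also covers offspring distributions with infinite mean, and it
allows the supremum over the end point to be taken before averaging over the tree.
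\end{abstract}

\subjclass[2020]{05C81; 60K37; 60J80}
\keywords{Bienaym\'e--Galton--Watson tree, simple random walk, return
probability, heat kernel, Lyapunov function}

\maketitle

\section{Introduction}

We begin with the model and the theorem, and then compare the proof with earlier
work.

\subsection{The annealed return probability}

Let $\mu$ be a probability measure on $\N_0$ with mean
\begin{equation}
  \lambda \coloneqq \sum_{k\in\N} k\,\mu(k) \in {}]1,\infty].
\end{equation}
Vertices carry Ulam--Harris labels from $\X \coloneqq \bigcup_{k\ge0}\N^k$, and
the empty word $o$ is the root. For a label $x$ we write $|x|$ for its generation,
$xi$ for its $i$-th child and, if $x\neq o$, $x^-$ for its parent. The
\emph{progeny} of $x$ consists of all labels that begin with $x$, including $x$
itself.

Under $\P_\mu^*$, let $(Z_x)_{x\in\X}$ be independent with law $\mu$. The
Bienaym\'e--Galton--Watson tree (BGWT) $\T\subset\X$ contains $o$, and it contains
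$xi$ if and only if $x\in\T$ and $i\le Z_x$. Since $\lambda>1$, the probability
$\Lambda$ that $\T$ is finite satisfies $\Lambda<1$
\cite[Sect.~5.1]{LyonsPeres16}. Let $\P_\mu$ be $\P_\mu^*$ conditioned on $\T$
being infinite, and let $\E_\mu^*$ and $\E_\mu$ be the two expectations.

Given $\T$, we denote by $P_x^\T$ the law of the simple random walk
$(X_n)_{n\in\N_0}$ on $\T$ started at $x$. If $\T=\{o\}$, the walk stays at $o$.
We write $y\sim x$ for neighbours in $\T$ and $\deg(x)$ for the degree, so that
$\deg(o)=Z_o$ and $\deg(x)=Z_x+1$ for $x\ne o$.

Heydenreich, M\"uller and Terveer \cite[Thm.~1.1]{HMT26} showed that, for
$1<\lambda<\infty$, there is $c>0$ with
$\E_\mu[P_o^\T(X_t=x)]\le\exp(-ct^{1/3})$ for all $t\in\N_0$ and $x\in\X$. We
prove their theorem in the following slightly stronger form.

\begin{thm}\label{thm:main}
Let $\lambda\in{}]1,\infty]$. Then there is a constant $c>0$ such that
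\begin{equation}\label{eq:main}
  \E_\mu\Big[\sup_{x\in\X}P_o^\T(X_t=x)\Big]\le\exp\big(-ct^{1/3}\big)
\end{equation}
for every $t\in\N_0$.
\end{thm}

\begin{rems}
\begin{longlist}
\item
For $x=o$, Piau \cite{Piau98} obtained the power $1/3$ when $\mu(0)=0$, the power
$1/5$ for finitely supported $\mu$, and $1/6$ in general. The power $1/3$ cannot be
improved if $\mu(0)+\mu(1)>0$; see \cite{Piau98} and \cite[Sect.~1.1]{HMT26}.
Vir\'ag \cite{Virag00} derived it for deterministic graphs with bounded degrees
and anchored expansion, a property which Chen and Peres \cite{ChenPeres04}
established for supercritical BGWTs. M\"uller and Stern \cite{MullerStern25} made
Vir\'ag's method work in the annealed setting and reached the power $1/3$ for
finitely supported $\mu$.

\item
The proof in \cite{HMT26} uses Vir\'ag's isolated cores, the walk induced on their
complement and a Cheeger inequality for that walk. It also needs the two-type
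description of the conditioned tree, the exponential tail of finite BGWTs and a
large-deviation form of anchored expansion from \cite{MullerStern25}. None of
these appears below. Their place is taken by the recursion \eqref{eq:theta}, which
treats leaves, linear pieces and large degrees all at once. It defines a bounded
flow with positive divergence away from a few ``traps''. On a tree every flow is a
gradient, so we obtain a function with bounded increments and positive drift.

\item
Several ideas are borrowed. Discarding bad regions of size $t^{1/3}$ goes back to
\cite{Virag00}. The key observation of \cite[Sect.~4]{HMT26}, that the progeny of
a vertex is unexplored when the walk first arrives there, is the basis of
Lemma~\ref{lem:bad}. Bounded flows with positive divergence are the classical dual
description of expansion; see \cite{BlockWeinberger92, BLS99} and
\cite[Sect.~6.1]{LyonsPeres16}. Lemma~\ref{lem:kernel} combines the exponential
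estimate behind Azuma's inequality \cite{Azuma67} with a comparison of the walk
and its time reversal, as in Peyre's proof of Carne's bound \cite{Peyre08}.
Truncating increments at $t^{1/3}$ is also how Lesigne and Voln\'y
\cite{LesigneVolny01} treat martingales whose increments have exponential moments.
The contribution of this note is the recursion \eqref{eq:theta} and its use in
place of the isoperimetric analysis.

\item
In \cite[Sect.~5]{HMT26} the bound for $x=o$ is applied to prove a Lifshits tail
for supercritical Erd\H{o}s--R\'enyi graphs. That deduction is unchanged, and we do
not repeat it.
\end{longlist}
\end{rems}

\subsection{Organisation of the paper}
Section~\ref{sec:traps} defines traps and shows that a given vertex is unlikely to
be one. Section~\ref{sec:drift} is deterministic and estimates the walk as long as
it avoids them. In Section~\ref{sec:proof} we bound the probability of meeting a
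trap and conclude.

\section{Traps in the unconditioned tree}\label{sec:traps}

Let $f(s)\coloneqq\sum_{k\in\N_0}\mu(k)s^k$. As $s\uparrow1$ we have
$(1-f(s))/(1-s)\to\lambda>1$, so we may fix $s\in{}]0,1[$ with $f(s)<s$. We then
fix $\eps>0$ with $\e^{2\eps}f(s)<s$, and finally $L_0$ such that
\begin{equation}\label{eq:constants}
  \e^{\eps-L}+\e^{2\eps}f(s)\le s \qquad\text{for every } L\ge L_0 .
\end{equation}
Note that this forces $L_0>\eps$. Until the proof of Theorem~\ref{thm:main}, the
time $t\in\N$ and the cut-off $L\ge L_0$ are fixed. For $r\in\R$ we put
$[r]_L\coloneqq\max\{-L,\min\{r,L\}\}$.

\begin{defn}
Set $\theta(x)\coloneqq L$ for all labels with $|x|>t$. Going back from generation
$t$ to the root, set
\begin{equation}\label{eq:theta}
  \theta(x)\coloneqq\Big[\,\sum_{i=1}^{Z_x}\theta(xi)-\eps(Z_x+1)\Big]_L .
\end{equation}
We call $x\in\X$ a \emph{trap} if $\theta(x)=-L$.
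\end{defn}

One may think of $\theta(x)$ as the flow entering $x$ from its parent, when every
edge has capacity $L$ and every vertex tries to emit at least $\eps$ per incident
edge. By construction, $\theta(x)$ depends only on the variables $Z_y$ with $y$ in
the progeny of $x$.

\begin{lem}\label{lem:trap}
For every $x\in\X$ we have $\P_\mu^*(x\text{ is a trap})\le\e^{-L}$.
\end{lem}

\begin{proof}
We show by backward induction on $|x|$ that
\begin{equation}\label{eq:moment}
  \E_\mu^*\big[\e^{\eps-\theta(x)}\big]\le s .
\end{equation}
For $|x|>t$ this follows from \eqref{eq:constants}. For $|x|\le t$, the inequality
$\e^{-[r]_L}\le\e^{-L}+\e^{-r}$ gives
\begin{equation}
  \e^{\eps-\theta(x)}
  \le\e^{\eps-L}+\e^{2\eps}\prod_{i=1}^{Z_x}\e^{\eps-\theta(xi)} .
\end{equation}
The variables $Z_x,\theta(x1),\theta(x2),\dots$ are independent. By the induction
hypothesis, the right-hand side therefore has expectation at most
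$\e^{\eps-L}+\e^{2\eps}f(s)\le s$. This proves \eqref{eq:moment}, and Markov's
inequality yields $\P_\mu^*(\theta(x)=-L)\le s\,\e^{-\eps-L}\le\e^{-L}$.
\end{proof}

\section{Positive drift and consequences}\label{sec:drift}

In this section $\T$ is a fixed \emph{infinite} realisation of the tree. Its set
of good vertices is
\begin{equation}
  \G\coloneqq\{x\in\T:\ |x|\le t\text{ and $x$ is not a trap}\}.
\end{equation}
At a good vertex the lower cut-off in \eqref{eq:theta} is not active, whence
\begin{equation}\label{eq:div}
  \sum_{i=1}^{Z_x}\theta(xi)-\theta(x)\ge\eps(Z_x+1)\ge\eps\deg(x)
  \qquad\text{for every } x\in\G .
\end{equation}
We now integrate the flow $\theta$. The root has no parent edge, and we make up for
this by sending an extra flow from the root to infinity.

\begin{lem}\label{lem:drift}
There is a function $F\colon\T\to\R$ such that $|F(y)-F(x)|\le2L$ whenever
$y\sim x$, and
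\begin{equation}\label{eq:drift}
  \frac1{\deg(x)}\sum_{y\sim x}\big(F(y)-F(x)\big)\ge\eps
  \qquad\text{for every } x\in\G .
\end{equation}
\end{lem}

\begin{proof}
Being infinite and locally finite, $\T$ contains an infinite ray $\xi$ starting at
$o$. Put $g\coloneqq\theta+L\1_\xi$, so that $|g|\le2L$ and $g(o)\ge0$. Define
$F(o)\coloneqq0$ and $F(x)\coloneqq F(x^-)+g(x)$ for $x\ne o$. Then, for every
$x\in\T$,
\begin{equation}
  \sum_{y\sim x}\big(F(y)-F(x)\big)
  \ge\sum_{i=1}^{Z_x}g(xi)-g(x)
  =\sum_{i=1}^{Z_x}\theta(xi)-\theta(x).
\end{equation}
The first step is an equality for $x\neq o$ and uses $g(o)\ge0$ for $x=o$. The
second holds because a vertex on $\xi$ has exactly one child on $\xi$, and any
other vertex has none. Now apply \eqref{eq:div}.
\end{proof}

The walk killed outside $\G$ has the kernel
\begin{equation}
  k_n(x,y)\coloneqq P_x^\T\big(X_n=y\text{ and }X_0,\dots,X_n\in\G\big),
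  \qquad x,y\in\T,\ n\in\N_0 .
\end{equation}

\begin{lem}\label{lem:kernel}
Let $\rho\coloneqq1-\eps^2/(16L^2)$. For all $x,y\in\T$ and $n\in\N_0$ we have
\begin{equation}
  k_n(x,y)\le\sqrt{\deg(y)/\deg(x)}\;\rho^n .
\end{equation}
\end{lem}

\begin{proof}
Let $\eta\coloneqq\eps/(8L^2)$ and $\phi\coloneqq\e^{-\eta F}$. We have
$2L\eta\le1$, and $\e^{-u}\le1-u+u^2$ for $|u|\le1$. Thus Lemma~\ref{lem:drift}
gives
\begin{equation}
  \frac1{\deg(x)}\sum_{y\sim x}\phi(y)
  \le\big(1-\eta\eps+4\eta^2L^2\big)\,\phi(x)=\rho\,\phi(x)
  \qquad\text{for every } x\in\G .
\end{equation}
By iteration, $\sum_{y}k_n(x,y)\phi(y)\le\rho^n\phi(x)$ for all $x\in\T$. In
particular $k_n(x,y)\le\rho^n\phi(x)/\phi(y)$, and hence
$k_n(x,y)\,k_n(y,x)\le\rho^{2n}$. Reversing paths shows that
$\deg(x)\,k_n(x,y)=\deg(y)\,k_n(y,x)$, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

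Let $A$ be the event that at least one of $X_0,\dots,X_t$ is a trap. We estimate
its probability under the unconditioned measure, where independence is available.

\begin{lem}\label{lem:bad}
We have $\E_\mu^*\big[P_o^\T(A)\big]\le(t+1)\,\e^{-L}$.
\end{lem}

\begin{proof}
For $x\in\X$ let $h(x)\coloneqq P_o^\T\big(x\in\{X_0,\dots,X_t\}\big)$, which
vanishes if $x\notin\T$. The walk visits at most $t+1$ vertices up to time $t$, so
$\sum_{x}h(x)\le t+1$. It cannot enter the progeny of $x$ before its first visit to
$x$. Therefore $h(x)$ depends only on the variables $Z_y$ with $y$ outside that
progeny, and it is independent of $\theta(x)$. A union bound and
Lemma~\ref{lem:trap} give
\begin{equation*}
  \E_\mu^*\big[P_o^\T(A)\big]
  \le\sum_{x\in\X}\E_\mu^*\big[h(x)\big]\,\P_\mu^*(x\text{ is a trap})
  \le(t+1)\,\e^{-L}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
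Let $\T$ be infinite and $x\in\T$. Up to time $t$, the walk from $o$ stays in the
generations $0,\dots,t$, so
\begin{equation}
  P_o^\T(X_t=x)\le P_o^\T(A)+k_t(o,x).
\end{equation}
Lemma~\ref{lem:kernel} gives $k_t(o,o)\le\rho^t\le t\rho^{t-1}$. If $x\ne o$, the
first visit to $x$ is made from $x^-$ at some time $n$, and the same lemma gives
\begin{equation}
  k_t(o,x)\le\sum_{n=1}^t\frac{k_{n-1}(o,x^-)}{\deg(x^-)}\;k_{t-n}(x,x)
  \le t\rho^{t-1}.
\end{equation}
We take the supremum over $x$ and then the expectation. Since
$\P_\mu\le\P_\mu^*/(1-\Lambda)$, Lemma~\ref{lem:bad} yields
\begin{equation}\label{eq:final}
  R_t\coloneqq\E_\mu\Big[\sup_{x\in\X}P_o^\T(X_t=x)\Big]
  \le\frac{t+1}{1-\Lambda}\,\e^{-L}
     +t\exp\Big(-\frac{\eps^2(t-1)}{16L^2}\Big)
\end{equation}
for all $t\in\N$ and $L\ge L_0$. The choice $L=t^{1/3}$ proves \eqref{eq:main},
with some $c>0$, for all $t$ larger than some $t_0$.

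The case $t=0$ is trivial, and the times $1\le t\le t_0$ are covered by decreasing
$c$, provided that $R_t<1$. To check this, note that $Z_o\ge2$ with positive
$\P_\mu$-probability. On this event the walk may follow an infinite ray for $t$
steps, or it may oscillate between $o$ and a child of $o$ off that ray. The two end
points differ, so $\sup_xP_o^\T(X_t=x)<1$ on this event, and $R_t<1$.
\end{proof}

\begin{rem}
The proof gives an explicit rate. Let
$\kappa\coloneqq\sup_{0<s<1}\ln\big(s/f(s)\big)\in{}]0,\infty]$. Every
$\eps\in{}]0,\kappa/2[$ is admissible in Section~\ref{sec:traps}. Choosing
$L=(\eps^2t/16)^{1/3}$ in \eqref{eq:final} and letting $\eps\uparrow\kappa/2$ after
$t\to\infty$, we obtain
\begin{equation}
  \limsup_{t\to\infty}\,t^{-1/3}\ln R_t\le-\tfrac14\,\kappa^{2/3}.
\end{equation}
We do not claim that this constant is optimal.
\end{rem}

\end{document}
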